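\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ex}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\dg}{\mathfrak{dg}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

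\title[Cyclotomic double and triple zeta values]{Period polynomials and cyclotomic\\ double and triple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every weight $k\geq3$, the number of independent motivic double zeta values of level $p^\nu$ for primes $p\geq5$, and of motivic triple zeta values of prime level $p\geq7$. In these cases the depth-graded motivic Lie algebra equals Goncharov's dihedral Lie algebra. As an application, we count its quadratic relations and show that, unlike in level one, there are further relations in depth three.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{G1,G2} Goncharov used the cohomology of $\GL_2(\Z)$ and $\GL_3(\Z)$ to study the multiple zeta values of level $N$,
\[ \sum_{0<n_1<\dots<n_r}\frac{\eta_1^{n_1}\cdots\eta_r^{n_r}}{n_1^{k_1}\cdots n_r^{k_r}}\,,\qquad \big(\eta_i^N=1,\ (k_r,\eta_r)\neq(1,1)\big)\,. \]
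Let $d_N(k,r)$ be the dimension of the space spanned by their motivic versions of weight $k=k_1+\dots+k_r$ and depth $r$, modulo products, $2\pi i$ and values of lower depth. This space is dual to a piece $\dg_{k,r}$ of the depth-graded motivic Lie algebra $\dg$. In level one, the work of Zagier, Ihara--Takao and Goncharov gives
\[ d_1(k,2)=\Big\lfloor\frac{k-2}{6}\Big\rfloor\quad(k\text{ even}),\qquad d_1(k,3)=\Big\lfloor\frac{(k-3)^2-1}{48}\Big\rfloor\quad(k\geq5\text{ odd})\,. \]
These numbers fall short of those of a free Lie algebra because period polynomials of cusp forms give quadratic relations (see \cite{GKZ,B}). The first is $\{\sigma_3,\sigma_9\}=3\{\sigma_5,\sigma_7\}$, between generators of depth one.

For every $N$, Goncharov showed that $\dg$ lies in the \emph{dihedral Lie algebra} $\fD$, the space of solutions of the linearized double shuffle and distribution equations. His problem is to compute $d_N(k,r)$ and to decide when this inclusion is an equality. In depth at most three he solved it for $N=1$, and for prime $N$ on the diagonal $k=r$. For $N=2,3,4,8$ Deligne \cite{D} proved that $\dg$ is free, and Hirose \cite{H2} extended this to the higher powers of $2$ and $3$. For powers of a prime $p\geq5$ freeness fails in weight two. There are computations and conjectures in small weight by Zhao \cite{Zh} and Hirose \cite{H2}, and the double shuffle relations in depth two are related to modular forms of level $N$ in \cite{G1,H1}. As far as we know, no formula for $d_N(k,2)$ or $d_N(k,3)$ valid for general $k$ was available at any of these levels.

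We solve the problem in depth two for all these levels and all $k\geq3$. Put $e_k=1$ for even $k$ and $e_k=0$ for odd $k$.

\begin{theorem}\label{thm:main1}
Let $N$ be a power of a prime $p\geq5$. For all $k\geq3$ we have $\dg_{k,2}\otimes\C=\fD_{k,2}$ and
\[ d_N(k,2)=\frac{k-1}{12}\,N^2\Big(1-\frac1{p^2}\Big)-e_k\,\frac{\varphi(N)}2\,. \]
\end{theorem}

Our second result is the analogue in prime level of Goncharov's theorem on triple zeta values.

\begin{theorem}\label{thm:main2}
Let $N=p\geq7$ be prime. For all $k\geq3$ the space $\dg_{k,3}$ is spanned by brackets of elements of depth one, we have $\dg_{k,3}\otimes\C=\fD_{k,3}$, and
\begin{align}\label{eq:series}
\begin{split}
\sum_{k\geq3}d_p(k,3)\,s^{k-3}=1+\frac{p-1}{48}\bigg(&\frac{p^2+p+1}{(1-s)^3}-\frac{3(p+1)}{(1-s)(1-s^2)}-\frac{16}{1-s^3}\\
&-\frac{3}{(1+s)(1-s^2)}-\frac{6}{(1-s)(1+s^2)}\bigg)\,.
\end{split}
\end{align}
\end{theorem}

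So in these cases the double shuffle and distribution relations give all motivic relations modulo products and lower depth. For the complex numbers themselves the formulas are upper bounds, and they are sharp if Grothendieck's period conjecture holds.

In level one, all relations in depth three follow from the quadratic ones (see \cite{G2,B}). This is false in level $p\geq7$.

\begin{corollary}\label{cor:main}
\begin{enumerate}[i)]
\item For $N$ and $k$ as in Theorem \ref{thm:main1}, the space of quadratic relations of weight $k$ among the elements of depth one of $\dg$ has dimension
\[ (k-1)\,N\varphi(N)\,\frac{p-5}{24p}+e_k\,\frac{\varphi(N)}4\,. \]
\item For a fixed prime level $p\geq7$, the cubic relations of weight $k$, modulo consequences of the quadratic ones, form a space of dimension at least $\frac{(p-1)(p-4)}{96}k^2-O(k)$.
\end{enumerate}
\end{corollary}

The difficulty off the diagonal is that the generators of weight $n+1$ satisfy a distribution relation containing the factor $p^n$. Pairs of generators of given total weight are therefore cut out by conditions which $\GL_2(\Z)$ does not respect. We show that on a period polynomial $P$ all these conditions are values of the single period polynomial $(1-U)P$, where $U$ is a Hecke operator. In higher depth we use an integral version of the depth two argument, together with a reduction modulo $p$ in the manner of Deligne \cite{D}. A relation between Hecke operators and double zeta values of levels $2$ and $3$ was found earlier by Ma \cite{Ma}.

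Section \ref{sec:lie} describes the Lie algebras $\dg$ and $\fD$. Section \ref{sec:per} contains the two lemmas on period polynomials on which everything rests. In Section \ref{sec:vor} we solve the double shuffle equations in depth three, and in Section \ref{sec:proofs} we prove the theorems.

\section{The motivic and the dihedral Lie algebra}\label{sec:lie}

Throughout, $N=p^\nu$ with $\nu\geq1$ and a prime $p\geq5$. Consider the free Lie algebra over $\Q$ on $X$ and $Y_a$ $(a\in\Z/N)$. It is graded by the weight (total degree) and the depth (degree in the $Y_a$). For an element $\psi$, let $\psi^{(a)}$ be its image under $Y_c\mapsto Y_{c+a}$, and let $\partial_\psi$ be the derivation with $\partial_\psi X=0$ and $\partial_\psi Y_a=[Y_a,\psi^{(a)}]$. The Ihara bracket is
\[ \{\psi,\chi\}=[\psi,\chi]+\partial_\psi\chi-\partial_\chi\psi\,. \]
The graded Lie algebra of the prounipotent Galois group of mixed Tate motives over $\Z[\mu_N,1/N]$ maps to this Lie algebra through its action on the paths from $0$ to $1$ in $\mathbb{G}_m\setminus\mu_N$ (see \cite[\S5]{DG}). The associated graded of the image for the depth filtration is $\dg=\bigoplus\dg_{k,r}$. It is closed under the Ihara bracket, and $d_N(k,r)=\dim\dg_{k,r}$. A single subscript will always refer to the depth.

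An element of weight $k$ and depth $r\geq1$ is a noncommutative polynomial in the free variables $\operatorname{ad}(X)^nY_a$. Its \emph{coefficient form} $f(x_1,\dots,x_r;a_1,\dots,a_r)$ is the polynomial in the $x_i$ in which $x_1^{n_1}\cdots x_r^{n_r}$ has the coefficient of the word $\operatorname{ad}(X)^{n_1}Y_{a_1}\cdots\operatorname{ad}(X)^{n_r}Y_{a_r}$. Its \emph{Fourier form} is
\[ F(\alpha_1,\dots,\alpha_r)=\sum_{a\in(\Z/N)^r}f(x;a)\,e^{2\pi i(a_1b_1+\dots+a_rb_r)/N}\,,\qquad \alpha_i=(x_i,b_i)\,. \]
Here the $\alpha_i$ lie in the group $A=\C\times\Z/N$, and we call $b_i$ the \emph{colour} of $\alpha_i$. We use the Fourier form unless we say otherwise.

Let $\cF_{k,r}$ be the space of functions on $A^r$ which are, for each choice of colours, homogeneous polynomials of degree $k-r$. The group $\GL_r(\Z)$ acts on it by substitution. A vector of colours is \emph{primitive} if one of its entries is a unit. A superscript $\pr$ denotes the direct summand of functions supported on primitive colours.

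\begin{definition}
Let $\fL_{k,1}$ be the space of even functions in $\cF_{k,1}$. For $r\geq2$ let $\fL_{k,r}$ be the space of $F\in\cF_{k,r}$ such that $F$ and
\[ F^\sharp(\beta_1,\dots,\beta_r)=F(\beta_1-\beta_2,\dots,\beta_{r-1}-\beta_r,\beta_r) \]
are alternal, i.e.\ their sums over the shuffles of any two nonempty sequences vanish. Let $\fD_{k,r}\subset\fL_{k,r}$ be the subspace defined by the distribution equation
\begin{equation}\label{eq:dist}
F(p\alpha_1,\dots,p\alpha_r)=\frac1{p^r}\sum_{\epsilon_i\in A,\ p\epsilon_i=0}F(\alpha_1+\epsilon_1,\dots,\alpha_r+\epsilon_r)\,.
\end{equation}
\end{definition}

In coefficient form \eqref{eq:dist} is the usual equation $f(x;c)=p^{k-r}\sum_{pa=c}f(x;a)$ for $c\in(p\Z/N)^r$. We need the following two facts about motives.

\begin{theorem}\label{thm:known}
\begin{enumerate}[i)]
\item \textup{(\cite[Th\'eor\`eme 6.8]{DG})} In coefficient form, $\dg_{n+1,1}$ consists of the functions $x^n\lambda(a)$ with $\lambda(-a)=(-1)^n\lambda(a)\in\Q$ and
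\[ \lambda(c)=p^n\sum_{pa=c}\lambda(a)\qquad(c\in p\Z/N)\,, \]
except that for $n=0$ the equation with $c=0$ is replaced by $\lambda(0)=0$. Its dimension is $\varphi(N)/2$.
\item \textup{(\cite{G2,G3}, see also \cite{R})} For $r\geq2$ we have $\dg_{k,r}\subset\fD_{k,r}$.
\end{enumerate}
\end{theorem}

Changing $\lambda(0)$ for $n=0$ adds a constant to the Fourier form. So part i) says that
\begin{equation}\label{eq:depth1}
(\dg_1\otimes\C)\oplus\C\cdot1=\Big\{g\in\fL_1\ \Big|\ g(p\alpha)-\frac1p\sum_{p\epsilon=0}g(\alpha+\epsilon)\text{ is constant}\Big\}\,.
\end{equation}

\begin{lemma}\label{lem:ext}
Every element of $\cF^\pr_{k,r}$ agrees on primitive colours with exactly one solution $F\in\cF_{k,r}$ of \eqref{eq:dist}. For $k=r=1$ the same holds if a given constant is added to the right-hand side of \eqref{eq:dist}. In particular, for $r\geq2$,
\begin{equation}\label{eq:upper}
d_N(k,r)\leq\dim\fD_{k,r}\leq\dim\fL^\pr_{k,r}\,.
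\end{equation}
\end{lemma}
\begin{proof}
Equation \eqref{eq:dist} defines $F$ at a nonzero imprimitive colour vector in terms of colour vectors of larger order. At the zero colour vector it expresses $(p^{k-r}-p^{-r})F$ in terms of nonzero ones. The inequalities follow from the uniqueness and Theorem \ref{thm:known} ii).
\end{proof}

For a function of $\alpha_1,\dots,\alpha_r$ we put $\alpha_0=-\alpha_1-\dots-\alpha_r$. For $r=3$ we abbreviate $F(ijlm)=F(\alpha_j,\alpha_l,\alpha_m)$, where $\{i,j,l,m\}=\{0,1,2,3\}$. Let $\cK\subset\cF_{k,3}$ be the space of even functions with
\[ F(0123)=F(1230)=F(0321)\,,\qquad F(0123)+F(0231)+F(0312)=0\,. \]
Let $\cS\subset\cF_{k,3}$ be the space of even, symmetric and translation invariant functions of four points $\beta_0,\dots,\beta_3\in A$, written as functions on $A^3$ by putting $\beta_0=0$. We define $\sigma:\cK\to\cS$ by summing $F$ over the edge vectors of the three Hamiltonian cycles of the tetrahedron with these vertices. Finally we write $(g\wedge h)(\alpha,\beta)=g(\alpha)h(\beta)-h(\alpha)g(\beta)$ and
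\[ (CP)(\alpha_1,\alpha_2)=P(\alpha_1,\alpha_2)+P(\alpha_2,\alpha_0)+P(\alpha_0,\alpha_1)\,. \]

The symmetries in the next lemma are well known (\cite{G1,IKZ}).

\begin{lemma}\label{lem:sym}
\begin{enumerate}[i)]
\item $\fL_2$ consists of the even functions which are alternating in $\alpha_0,\alpha_1,\alpha_2$, and $\fL_{k,3}=\ker(\sigma:\cK\to\cS)$.
\item For $g,h\in\fL_1$ and $G\in\fL_2$ we have $\{g,h\}=C(g\wedge h)$ and
\begin{equation}\label{eq:bracket}
\{g,G\}=\sum_{i\in\Z/4}G(\alpha_{i+2},\alpha_{i+3})\big(g(\alpha_{i+1})-g(\alpha_i)\big)\,.
\end{equation}
In particular $\{1,h\}=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
i) For $r=2$ the equations are $F(\alpha_1,\alpha_2)=-F(\alpha_2,\alpha_1)=-F(-\alpha_1,-\alpha_0)$. They give $F(\alpha_1,\alpha_2)=F(-\alpha_0,-\alpha_1)$. Applying this three times shows that $F$ is even, and the claim follows.

A function of three variables is alternal if and only if it is invariant under reversal and its cyclic sum vanishes. The two reversals give $F(\alpha_1,\alpha_2,\alpha_3)=F(-\alpha_0,-\alpha_1,-\alpha_2)$. Hence the even solutions are exactly the elements of $\ker\sigma$. An odd solution changes sign under a rotation of the four indices. The equation $F(2301)+F(2013)+F(2130)=0$ then reads $F(0123)-F(0231)-F(0312)=0$, and adding the cyclic sum gives $F=0$.

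ii) Products of words correspond to tensor products of functions. If $g$ has depth one and $F$ has depth $r$, then by definition
\[ \partial_Fg=g(\alpha_1+\dots+\alpha_{r+1})\big(F(\alpha_2,\dots,\alpha_{r+1})-F(\alpha_1,\dots,\alpha_r)\big)\,. \]
Both formulas follow from this, the Leibniz rule and i).
\end{proof}

\section{Period polynomials and Hecke operators}\label{sec:per}

Fix a degree $w=k-2\geq0$ and put $J=-\sm1001$ and
\[ S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad R=\begin{pmatrix}0&1\\-1&-1\end{pmatrix},\quad T=SR=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad E=\begin{pmatrix}0&1\\1&0\end{pmatrix}. \]
Let $\cM=\bigoplus_b\cM_b$ be the analogue of $\cF^\pr_{k,2}$ with coefficients in $\Z_p$. Here $b$ runs over the primitive column vectors in $(\Z/N)^2$, and $\cM_b$ is a copy of the homogeneous polynomials of degree $w$. We let $\gamma\in\GL_2(\Z)$ act by $\gamma P=P\circ\gamma^{-1}$, so that $\gamma\cM_b=\cM_{\gamma b}$ and $C=1+R+R^2$. This action extends continuously to $\GL_2(\Z_p)$. The submodule
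\[ \cE=\{P\in\cM\mid SP=EP=-P\} \]
consists of the antisymmetric functions which are even in each argument. We write $\cM^\times$ and $\cE^\times$ for the parts supported on pairs of two units, and put
\[ \cR=(1-S)\cM^\times+(1-R)\cM+(1-J)\cM\,. \]

\begin{lemma}\label{lem:key}
\begin{enumerate}[i)]
\item If $p\geq7$, then $\gamma m-m\in\cR$ for all $\gamma\in\SL_2(\Z)$ and $m\in\cM$.
\item If $p\geq5$, then $(\cM/\cR)\otimes\Q$ is spanned by classes of $E$-invariant elements.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $\gamma$ \emph{admissible at $b$} if $\gamma m\equiv m\bmod\cR$ for all $m\in\cM_b$. Admissible moves can be composed and inverted. The matrices $R$ and $J$ are always admissible, $S$ is admissible at pairs of units, and so $T=SR$ is admissible at $b$ whenever $Tb$ is a pair of units. The \emph{slope} of $b$ is $b_1/b_2\in\mathbb{P}^1(\F_p)$. For $1\leq t\leq p-1$ the matrix $T^t$ is admissible at slope $0$ and leads to slope $t$, and $R$ leads from slope $\infty$ to slope $0$. So every $b$ can be moved admissibly to slope $0$, and also to slope $1$.

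i) The stabilizer $I\subset\SL_2(\Z_p)$ of the slope $0$ is defined by $p\mid\gamma_{12}$. The elements of $I$ which are admissible at all $b$ of slope $0$ form a closed subgroup $H$. For $1\leq t,t'\leq p-1$ with $tt'\equiv-1\bmod p$, it contains
\[ h_t=T^{-t'}ST^t=\begin{pmatrix}-t'&-1-tt'\\1&t\end{pmatrix}. \]
Up to conjugation and sign these are Rademacher's generators of $\Gamma_0(p)$ \cite{Ra}, without the translation. We claim that $H=I$.

Let $I_1$ be the kernel of $I\to\F_p^\times$, $\gamma\mapsto\gamma_{22}$. The $h_t$ map onto $\F_p^\times$, so it suffices to show that $I_1\subset H$. The pro-$p$ group $I_1$ is topologically generated by $\sm1p01$ and $\sm1011$. Its Frattini quotient is therefore given by
\[ I_1\longrightarrow\F_p^2\,,\qquad\gamma\longmapsto(\gamma_{12}/p,\ \gamma_{21})\,. \]
The element $h_1\in I_1$ maps to $(-1,1)$, and $h_2h_1h_2^{-1}$ maps to $(-1/4,4)$. These two vectors are independent since $p\nmid15$. Hence $H=I$.

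Now let $\gamma$ and $b$ be arbitrary. Choose $g_1$ admissible at $b$ and $g_2$ admissible at $\gamma b$, both leading to slope $0$. Then $g_2\gamma g_1^{-1}\in I=H$, so $\gamma$ is admissible at $b$.

ii) Put $h=T^{-3}S=\sm{-3}{-1}10$. We claim that every $b$ can be moved admissibly to a vector with two equal entries, and that all powers of $h$ are admissible there. For $p\geq7$ this follows from i), because $\SL_2(\Z)$ is transitive on primitive vectors.

For $p=5$ we may assume that $b$ has slope $1$. The matrix $h$ preserves this slope and is admissible there, since it passes through the slopes $1,4,3,2,1$. From $(h-1)^2=-5h$ we get $h^{5^j}\in1+5^j(h-1)+5^{j+1}\Z[h]$ for all $j\geq0$. Lift $b$ to $\Z^2$ and put $\delta(b)=b_1-b_2$. The condition $5\mid\delta(b)$ is stable under $\Z[h]$, and $\delta((h-1)b)=-5b_1$. Therefore
\[ \delta(h^{5^j}b)\equiv\delta(b)-5^{j+1}b_1\pmod{5^{j+2}}\,. \]
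The unit $b_1\bmod5$ is not changed by $h$. Applying suitable powers of $h,h^5,h^{25},\dots$ in turn, we reach $\delta\equiv0\bmod N$. This proves the claim.

It follows that $\cM/\cR$ is spanned by the images of the modules $\cM_b/(1-h^n)\cM_b$ with $b_1=b_2$, where $n>0$ and $h^n\equiv1\bmod N$. The matrix $h$ is hyperbolic and preserves $q=x_1^2+3x_1x_2+x_2^2$. After tensoring with $\Q$, each of these modules is therefore zero for odd $w$ and spanned by $q^{w/2}$ for even $w$. Both $q$ and $b$ are fixed by $E$.
\end{proof}

\begin{corollary}\label{cor:units}
\begin{enumerate}[i)]
\item For $p\geq7$ we have $C\cE=C\cE^\times$. The same equality of $\Z_p$-modules holds in coefficient form, where the conditions on the support refer to $(a_1,a_2)$.
\item For $p\geq5$ and complex coefficients we have $C\cE^\times=\fL^\pr_{k,2}$.
\item For $N=p$ we have $\fL_2=\{\fL_1,\fL_1\}$.
\end{enumerate}
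\end{corollary}
\begin{proof}
The projector $\pi=\frac14(1+J)(1-E)$ commutes with $C$, since $ERE=R^{-1}$. It maps $(1-S)\cM^\times$ into $\cE^\times$, since $ESE=JS$. Hence $C\pi\cR\subset C\cE^\times$.

If $p\geq7$ and $P\in\cE$, then $P=\frac12(1-S)P\in\cR$ by Lemma \ref{lem:key} i). So $CP=C\pi P\in C\cE^\times$. In coefficient form a matrix acts by $(x,a)\mapsto(\gamma x,{}^t\gamma^{-1}a)$. Since ${}^t\gamma^{-1}=S\gamma S^{-1}$ on $\SL_2(\Z)$, the relabelling $b=S^{-1}a$ gives the same $\SL_2(\Z)$-module $\cM$ with the same $\cM^\times$. So Lemma \ref{lem:key} i) and the argument just given apply there too. This proves i).

Over any field of characteristic zero, the image of $C\pi$ consists of the even alternating functions. By Lemma \ref{lem:key} ii) it equals $C\cE^\times$ over $\Q_p$. All the maps are defined over $\Q$, which gives ii).

For iii) it remains to treat the zero colour vector, where we may use all elements in place of $\cM^\times$. Then Lemma \ref{lem:key} i) holds because $S$ and $R$ generate $\SL_2(\Z)$, and the rest of the argument is unchanged.
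\end{proof}

For the rest of this section the coefficients are complex. The space of even period polynomials of weight $k$ for $\Gamma_1(N)$ is
\[ W=\{P\in\cE\mid CP=0\}\,. \]
We recall the action of the Hecke operator at $p$, following Manin \cite{Man} and Merel \cite{Me}. Let $\Lambda$ be a lattice of rank two, and let $\iota:\Lambda\to A$ be a homomorphism whose colour component is onto $\Z/N$. The Farey triangulation is simply connected. So for $P\in W$ there is a unique function $P_\iota\{r,s\}$ of two lines in $\Lambda\otimes\Q$ with
\[ P_\iota\{r,s\}+P_\iota\{s,t\}=P_\iota\{r,t\}\,,\qquad P_\iota\{\Q v_1,\Q v_2\}=P(\iota v_1,\iota v_2) \]
for all bases $v_1,v_2$ of $\Lambda$. Choose $v\in\Lambda\setminus p\Lambda$ with colour divisible by $p$. The lattice $\Lambda'=\Lambda+\Z v/p$ does not depend on $v$, and $\iota$ has exactly $p$ extensions $\iota'$ to $\Lambda'$. We define $UP\in W$ by
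\[ (UP)_\iota\{r,s\}=\frac1p\sum_{\iota'}P_{\iota'}\{r,s\}\,. \]
If $v=v_1$ belongs to a basis $v_1,v_2$, then $v_1/p,v_2$ is a basis of $\Lambda'$. Therefore, whenever the colour of $\beta$ is a unit,
\begin{equation}\label{eq:hecke}
\big((1-U)P\big)(p\alpha,\beta)=P(p\alpha,\beta)-\frac1p\sum_{p\epsilon=0}P(\alpha+\epsilon,\beta)\,.
\end{equation}
The right-hand side is the defect of the distribution equation in the first argument.

\begin{lemma}\label{lem:hecke}
For $w\geq1$ every element of $W$ has the form $(1-U)Q+g\wedge1$, where $Q\in W$ and where $g\in\fL_1$ has degree $w$ and is supported on unit colours.
\end{lemma}
\begin{proof}
View $f\in S_k(\Gamma_1(N))$ as a function of degree $-k$ on pairs consisting of a lattice $L\subset\C$ and a surjection $\kappa:L\to\Z/N$. For an oriented lattice $\Lambda$ and $\iota=(x,\kappa)$, its periods are
\[ \int_r^sf\big(z(\Lambda),\kappa\circ z^{-1}\big)\det(z,x)^w\det(z,dz)\,. \]
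Here $z$ runs through the half-plane of orientation preserving lattice embeddings $\Lambda\to\C$ modulo scalars, and the determinants are taken in a positive basis of $\Lambda$. Averaging over the two orientations gives $P_f\in W$. The Eichler--Shimura theorem (see \cite[Theorem 2.1]{PP}) says that every element of $W$ is the sum of some $P_f$ and a coboundary $H(\alpha,\beta)-H(\beta,\alpha)$, where $H$ is even in each argument and $H(\alpha,\beta+\alpha)=H(\alpha,\beta)$.

Passing from $\Lambda$ to $\Lambda'$ divides the determinants by $p$. So $UP_f=P_{f'}$, where $f'$ is $p^{-w-1}$ times the average of $f$ over the $p$ pairs $(L',\kappa')$. In the norm $\sup|f|\operatorname{covol}(L)^{k/2}$, the map $f\mapsto f'$ has norm at most $p^{k/2-w-1}=p^{-w/2}<1$. Hence $P_f\in(1-U)W$.

A function $H$ as above has the form $x_1^w\lambda(b_1,b_2)$, since it is a periodic polynomial in $x_2$. It defines a function of one line by $H_\iota(\Q v_1)=H(\iota v_1,\iota v_2)$, and $U$ acts on its coboundary by averaging $H_{\iota'}$. Split $H=H'+H''$, where $H'$ is supported on $p\nmid b_1$ and $H''$ on $p\mid b_1$. By periodicity $H'(\alpha,\beta)=g(\alpha)$, so the coboundary of $H'$ is $g\wedge1$.

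A primitive vector of $\Lambda$ with unit colour stays primitive in $\Lambda'$, and the other primitive vectors become divisible by $p$. So averaging preserves the space of functions of type $H''$, and it multiplies $\max|\lambda|$ by at most $p^{-w}<1$. Hence the coboundary of $H''$ lies in $(1-U)W$.
\end{proof}

\section{The double shuffle equations in depth three}\label{sec:vor}

In this section we ignore the distribution equation. The method is Goncharov's comparison of the double shuffle equations with the Voronoi complex (\cite{G1,G2}). We give the proof in the form that we need.

\begin{lemma}\label{lem:vor}
Let $N=p\geq5$. Then $\fL_3\subset\{\fL_1,\fL_2\}$, and $\sum_{k\geq3}\dim\fL^\pr_{k,3}\,s^{k-3}$ is the right-hand side of \eqref{eq:series}.
\end{lemma}
\begin{proof}
A \emph{quadrangle} is a sequence $v_0,\dots,v_3$ in $\Z^3$ with sum zero, any three terms of which form a basis. We write $[v_0,v_1,v_2,v_3]$ for the set of the six vectors $v_0,\dots,v_3$, $v_0+v_1$, $v_1+v_2$, each taken up to sign. They are the edge vectors of a tetrahedron, and the quadrangle is one of its three Hamiltonian cycles. By Voronoi's reduction theory (see \cite{So}), the simplicial cones spanned by the six matrices $v\,{}^tv$ tile the convex cone of positive definite ternary forms. The two-skeleton $\mathcal{X}$ of the dual cell complex is therefore simply connected. Its vertices are the sets $[v_0,v_1,v_2,v_3]$, and its other cells correspond to their subsets with five or four elements:
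\begin{itemize}
\item The set $\{v_0,\dots,v_3,v_0+v_1\}$ gives an edge $e(v_0,v_1;v_2,v_3)$ from $[v_1,v_0,v_2,v_3]$ to $[v_0,v_1,v_2,v_3]$. Its labelling is unique up to a global sign and the exchange of the two pairs, which keep the orientation, and exchanges within one pair, which reverse it.
\item The set $\{v_0,\dots,v_3\}$ gives a triangle, whose corners are the three dihedral orderings of these vectors.
\item A set $\{t_1,t_2,t_3,v\}$ with $t_1+t_2+t_3=0$ gives a hexagon, whose oriented sides are $e(t_i-v',v';t_{i+1},t_{i+2})$ for $i\in\Z/3$ and $v'=\pm v$. The side $(i,v')$ is followed by $(i+1,-v')$. The orientation is alternating in the $t_i$, and does not depend on the sign of $v$ or on the common sign of the $t_i$.
\end{itemize}

Let $M$ be $\cF_{k,3}$ or $\cF^\pr_{k,3}$, viewed as a space of functions on $\operatorname{Hom}(\Z^3,A)$. By a chain we mean a $\GL_3(\Z)$-equivariant function from the oriented cells to $M$ which changes sign with the orientation. The complex $\mathcal{X}$ is locally finite, with finite stabilizers and finitely many orbits. So these chains compute $H_i(\GL_3(\Z),M)$ for $i=0,1$.

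The $0$-chains are the elements of $\cS\cap M$. A $1$-chain is a function $c(01;23)$ of $\alpha_0,\dots,\alpha_3$ with the symmetries of an edge. The function
\[ (Dc)(0123)=c(01;23)+c(12;30) \]
lies in $\cK$. Each Hamiltonian cycle accounts for two of the six edges ending at a vertex, so $\partial c=\sigma(Dc)$. Conversely, every $F\in\cK\cap M$ gives a $1$-chain $c_F(01;23)=F(0123)-F(1023)$ with $Dc_F=3F$. In particular, the cokernel of $\sigma:\cK\cap M\to\cS\cap M$ is $H_0(\GL_3(\Z),M)$.

If $F\in\fL_{k,3}$, then $c_F$ is a cycle by Lemma \ref{lem:sym}. The first cohomology of $\SL_3(\Z)$ vanishes for every finite-dimensional complex representation (\cite[\S16]{BMS}, \cite[Chapter IX]{Mar}). Hence $H_1(\GL_3(\Z),M)=0$, and $c_F$ is the boundary of a $2$-chain. The triangles contribute nothing to $Dc_F$, because $D$ adds two sides of a triangle which point to the same corner. The part on the hexagons is a function $\Phi(t_2,t_3;v)\in\fL_2\otimes\fL_1$. Its boundary is the $1$-chain
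\[ \Phi(\alpha_2,\alpha_3;\alpha_1)-\Phi(\alpha_2,\alpha_3;\alpha_0)+\Phi(\alpha_0,\alpha_1;\alpha_3)-\Phi(\alpha_0,\alpha_1;\alpha_2)\,. \]
Applying $D$ gives
\[ 3F=\sum_{i\in\Z/4}\big(\Phi(\alpha_{i+2},\alpha_{i+3};\alpha_{i+1})-\Phi(\alpha_{i+2},\alpha_{i+3};\alpha_i)\big)\,, \]
which lies in $\{\fL_1,\fL_2\}$ by \eqref{eq:bracket}.

Now take $M=\cF^\pr_{k,3}$. Its coinvariants have dimension $1$ for $k=3$. They vanish for $k>3$, since a congruence subgroup acts irreducibly and nontrivially on the polynomials of degree $k-3$. So
\[ \dim\fL^\pr_{k,3}=\dim\cK^\pr-\dim\cS^\pr+\delta_{k,3}\,. \]
Here $\dim\cK^\pr$ is the multiplicity of the two-dimensional irreducible character $\chi$ of $S_4$ in the even part of $M$, for the action permuting the $\alpha_i$. Likewise $\dim\cS^\pr$ is the multiplicity of the trivial character, for the action permuting the $\beta_i$. An element $\gamma\in S_4\times\{\pm1\}$ has the same eigenvalues in both actions on $\Z^3$. If the eigenvalue $1$ has multiplicity $j$, then the generating series of its traces on $M$ is $(p^j-1)/\det(1-s\gamma)$. The sums of $\chi-1$ over the elements with given eigenvalues and $j>0$ are
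\[ \begin{array}{c|ccccc}
\text{eigenvalues}&1,1,1&1,1,-1&1,-1,-1&1,e^{\pm2\pi i/3}&1,\pm i\\\hline
\sum(\chi-1)&1&3-6&3-6&-16&-6
\end{array} \]
Adding these contributions and dividing by $48$ gives the formula.
\end{proof}

\section{Double and triple zeta values}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
We show that every $G\in\fL^\pr_{k,2}$ agrees on primitive colours with an element of $\{\dg_1,\dg_1\}\otimes\C$. Then both inequalities in \eqref{eq:upper} are equalities. In this proof $\beta$ always has unit colour, and we write
\[ (\Delta P)(p\alpha,\beta)=P(p\alpha,\beta)-\frac1p\sum_{p\epsilon=0}P(\alpha+\epsilon,\beta)\,. \]

By Corollary \ref{cor:units} ii) we have $G=CP_0$ with $P_0\in\cE^\times$. Extend $\Delta P_0$ to an element of $\cE$ by antisymmetry, and by zero on pairs of units. The same corollary gives $P_1\in\cE^\times$ with $\Delta P_0-P_1\in W$. By Lemma \ref{lem:hecke} we can write
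\[ \Delta P_0-P_1=(1-U)Q+g\wedge1\,. \]
Put $P=P_0-Q$. Then $CP=G$. Evaluating the last equation at $(p\alpha,\beta)$ and using \eqref{eq:hecke} gives $(\Delta P)(p\alpha,\beta)=-g(\beta)$.

Let $V'\subset\fL_1$ be the space of solutions of \eqref{eq:dist}. By Lemma \ref{lem:ext}, restriction to unit colours maps $V'$ bijectively onto $\fL_1^\pr$. Let $\tilde g\in V'$ extend $g$. The same lemma gives $\rho\in\fL_1$ of degree zero which vanishes on unit colours and satisfies $\rho(p\alpha)-\frac1p\sum\rho(\alpha+\epsilon)=1$. The function $P'=P+\rho\wedge\tilde g$ then has $\Delta P'=0$.

Let $\tilde P\in\bigwedge^2V'$ be the element which agrees with $P'$ on pairs of units. For each $\beta$, the functions $P'(\,\cdot\,,\beta)$ and $\tilde P(\,\cdot\,,\beta)$ lie in $V'$ and agree on unit colours, so they are equal. By antisymmetry $P'=\tilde P$ on all primitive colours, and there we have
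\[ G=C(\tilde P-\rho\wedge\tilde g)\,. \]
The right-hand side lies in $\{\dg_1,\dg_1\}\otimes\C$ by \eqref{eq:depth1} and Lemma \ref{lem:sym} ii).

It remains to compute $\dim\fL^\pr_{k,2}$. This is the multiplicity in $\cF^\pr_{k,2}$ of the character $\operatorname{sgn}\times1$ of $S_3\times\{\pm1\}$. The identity has trace $(k-1)N^2(1-p^{-2})$. Each of the six reflections has character value $-1$ and trace $e_k\varphi(N)$. The other elements fix no primitive vector, because $p\geq5$. Dividing the sum by $12$ gives the formula.
\end{proof}

The next lemma holds in every depth. Let $N=p$, and work in coefficient form. Let $\fa$ be the Lie algebra over $\Q$ generated under the Ihara bracket by all even functions $f(x;a)$ of depth one. Let $\fa^0$ be the subalgebra generated by those supported on $a=0$, and let $\dg'\subset\dg$ be the subalgebra generated by $\dg_1$.

\begin{lemma}\label{lem:split}
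For $N=p\geq7$ we have $\fa=\dg'+\fa^0$.
\end{lemma}
\begin{proof}
Let $V=V^\times\oplus V^0$ be the $\Z_p$-module of even functions of depth one with coefficients in $\Z_p$, split into the parts supported on $a\neq0$ and on $a=0$. Let $L$, $L^\times$ and $L^0$ be the Lie algebras over $\Z_p$ generated by $V$, $V^\times$ and $V^0$. Corollary \ref{cor:units} i) gives
\[ \{V^0,V^\times\}\subset\{V^\times,V^\times\}\,, \]
with no denominators. Hence $V^0$ normalizes $L^\times$, and $L=L^\times+L^0$.

Define $\theta:V^\times\to V^0$ as follows. It is zero in degree zero, and for $n\geq1$ it sends $x^n\lambda(a)$ to the function whose value at $a=0$ is
\[ x^n\,\frac{p^n}{1-p^n}\sum_{a\neq0}\lambda(a)\,. \]
By Theorem \ref{thm:known} i), the elements $v+\theta v$ span $\dg_1\otimes\Q_p$. Let $L'$ be the Lie algebra over $\Z_p$ which they generate. Since $\theta v\in pV$, an iterated bracket of elements $v_i\in V^\times$ is congruent modulo $pL$ to the same bracket of the $v_i+\theta v_i$. So $L=L'+L^0+pL$. Each weight space of $L$ is finitely generated, and Nakayama's lemma gives $L=L'+L^0$. This proves the claim after tensoring with $\Q_p$, and hence over $\Q$.
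\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
By Lemma \ref{lem:vor} and Corollary \ref{cor:units} iii) we have $\fL_3\subset\fa\otimes\C$. By Lemma \ref{lem:split}, every $F\in\fL_{k,3}$ is a sum $F'+F^0$ with $F'\in\dg'_{k,3}\otimes\C$ and $F^0\in\fa^0\otimes\C$. Theorem \ref{thm:known} ii) shows that $F^0=F-F'$ lies in $\fL_{k,3}$.

The elements of $\fa^0$ involve only $X$ and $Y_0$, so the Fourier form of $F^0$ does not depend on the colours. The colour independent elements of $\fL_{k,3}$ are just the polynomial solutions of the double shuffle equations. Their space has the same dimension as the summand of $\fL_{k,3}$ supported on the zero colour vector, which is a complement of $\fL^\pr_{k,3}$. Therefore
\[ \dim\dg'_{k,3}\geq\dim\fL^\pr_{k,3}\,. \]
Together with \eqref{eq:upper}, this gives $\dg'_{k,3}=\dg_{k,3}$ and $\dg_{k,3}\otimes\C=\fD_{k,3}$. The dimension is given by Lemma \ref{lem:vor}.
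\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The weight $k$ part of $\bigwedge^2\dg_1$ has dimension $(k-1)\varphi(N)^2/8-e_k\varphi(N)/4$. It maps onto $\dg_{k,2}$ by the proof of Theorem \ref{thm:main1}. Subtracting $d_N(k,2)$ gives i).

For ii) we count up to errors $O(k)$. The cubic part of the free Lie algebra on $\dg_1$ has dimension $(p-1)^3k^2/48$ in weight $k$. By i), the brackets of quadratic relations with $\dg_1$ span a subspace of dimension at most $(p-1)^2(p-5)k^2/96$. By Theorem \ref{thm:main2}, the image in $\dg_{k,3}$ has dimension $(p^3-1)k^2/96$. The claim follows from
\[ 2(p-1)^3-(p-1)^2(p-5)-(p^3-1)=(p-1)(p-4)\,.\qedhere \]
\end{proof}

\begin{ex}
In level $7$ the theorems give the following values.
\[ \begin{array}{c|cccccc}
k&3&4&5&6&7&8\\\hline
d_7(k,2)&8&9&16&17&24&25\\
d_7(k,3)&2&18&36&64&96&141
\end{array} \]
There are $2,1,3,2$ independent quadratic relations in the weights $2,3,4,5$, the first number being Goncharov's. In weight $6$ they account for at most $3\cdot8=24$ relations among the $89$ independent triple brackets of the free Lie algebra. Since $d_7(6,3)=64<65$, there is a cubic relation of weight $6$ which does not follow from them.
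\end{ex}

\begin{remark}
We have not proved Theorem \ref{thm:main2} for $N=5$ or for higher prime powers. For $p=5$ the matrices $h_t$ generate an infinite dihedral group modulo $\pm1$, so our proof of Lemma \ref{lem:key} i) breaks down. For $\nu\geq2$ the analogue of $\theta$ is not divisible by $p$ in weight one. Lemma \ref{lem:hecke} avoids both difficulties, but only in depth two.
\end{remark}

\end{document}
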